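\documentclass[oneside]{amsart}
\usepackage[a4paper, tmargin=1in, bmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue, linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{subsection}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\db}[1]{\mathbf{D}^{b}(#1)}
\newcommand{\dperf}[1]{\mathbf{D}^{\operatorname{perf}}(#1)}
\newcommand{\sod}[1]{\langle #1\rangle}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tors}{\operatorname{tors}}

\begin{document}

\title{Semiorthogonal Indecomposability of Singular Curves}
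\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which reduced projective curves, with arbitrary singularities and in any characteristic, have a derived category with no non-trivial semiorthogonal decomposition.
They are the curves which cannot be simplified by contracting rational tails to smooth points; a tail attached at a singular point of the remaining curve does not produce a decomposition.
On any reduced curve of positive genus, we show that one side of every decomposition is supported on the contractible tails.
We also prove indecomposability for all Gorenstein curves with nef dualizing sheaf, reduced or not, and list every decomposition of the perfect derived category when the tails are irreducible.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

To a projective scheme $X$ one attaches the bounded derived category of coherent sheaves $\db{X}$ and its subcategory of perfect complexes $\dperf{X}$.
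A first question about either category $\sh{T}$ is whether it has a \textit{semiorthogonal decomposition}
\[
\sh{T}=\sod{\sh{A},\sh{B}}.
\]
This means that $\sh{A}$ and $\sh{B}$ are strictly full triangulated subcategories with $\Hom(\sh{B},\sh{A})=0$, and that every object $F$ sits in an exact triangle $B\to F\to A$ with $B\in\sh{B}$ and $A\in\sh{A}$.
We call $\sh{T}$ \textit{indecomposable} if this only happens when $\sh{A}=0$ or $\sh{B}=0$.

For smooth curves the answer was found by Okawa \cite{okawa}: the derived category is indecomposable unless the curve is $\pp$.
His argument uses sections of the canonical bundle, and was developed by Kawatani--Okawa \cite{ko} into a criterion in terms of the canonical base locus, valid in any dimension.
A version allowing twists by $\operatorname{Pic}^0$ is due to Lin \cite{lin}.

On the singular side, Spence \cite{spence} carried the criterion over to Cohen--Macaulay varieties, and deduced that $\dperf{C}$ is indecomposable for an integral curve $C$ of positive arithmetic genus.
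L\'opez Mart\'in and Sancho de Salas \cite{ls} extended it to general schemes.
Reducible curves, however, can have decompositions in every genus, and these are among the basic examples in the theory of categorical absorption of Kuznetsov--Shinder \cite[Proposition 6.15]{ks}.

To see what is at stake, take a nodal plane cubic $Y$ and attach a line $L\cong\pp$ transversally at a point $x\in Y$.
Let $g:C=Y\cup L\to Y$ be the contraction of $L$.
For any choice of $x$ we have $\mathbf{R}g_*\OO_C\cong\OO_Y$.
If $x$ is a smooth point of $Y$, this gives
\[
\db{C}=\sod{\ker\mathbf{R}g_*,\ \mathbf{L}g^*\db{Y}}.
\]
If $x$ is the node, then $g$ has infinite Tor-dimension and the construction breaks down.
Base loci do not decide whether there is some other decomposition, because for every $\sh{L}\in\operatorname{Pic}^0(C)$ all sections of $\omega_C\otimes\sh{L}$ vanish along $L$.
We will see that there is none.

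\subsection{Results and structure}

Our main result extends Okawa's theorem to all reduced curves. It uses the following terminology.

\begin{defn}
Let $C$ be a reduced curve.
A \textsf{leaf} is an irreducible component $L\cong\pp$ whose scheme-theoretic intersection with the union of the other components is a single reduced point, called its \textsf{root}.
Given a root $x$, let $C_x$ be the union of the components of $C$ other than the leaves with root $x$.
We say that $x$ is \textsf{removable} if $C_x$ is empty or smooth at $x$.
The curve $C$ is \textsf{minimal} if $C\not\cong\pp$ and no root is removable.
\end{defn}

A nodal curve is minimal exactly when $\omega_C$ is nef.
The cubic with a line attached at its node is also minimal.

\begin{thm}[=\ref{thm:main}]
For a reduced curve $C$, the following are equivalent:
\begin{enumerate}
\item $\db{C}$ is indecomposable;
\item $\dperf{C}$ is indecomposable;
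\item $C$ is minimal.
\end{enumerate}
\end{thm}

If $H^1(C,\OO_C)\neq0$, then repeatedly contracting the leaves at removable roots gives a map $f:C\to Y$ to a minimal curve, which we call a \textsf{minimal model}.
The one-dimensional fibres of $f$ are the \textsf{tails}.
We deduce the theorem from a statement about these.

\begin{thm}[=\ref{thm:support}]
Let $f:C\to Y$ be a minimal model.
In any semiorthogonal decomposition of $\db{C}$ or $\dperf{C}$, one of the two components consists of objects supported on the tails.
\end{thm}

As in \cite{okawa,ko} and in the work of Pirozhkov \cite{pirozhkov}, we begin by projecting the structure sheaf of a point to the two components.
In Section \ref{sec:point} we show that if both projections are non-zero, then the local Ext algebra of one of them gives a sheaf of positive Euler characteristic with a generically perfect pairing to the structure sheaf.
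This already settles a large class of non-reduced curves.

\begin{thm}[=\ref{thm:gorenstein}]
If $C$ is a Gorenstein curve, not necessarily reduced, and $\omega_C$ is nef, then $\db{C}$ and $\dperf{C}$ are indecomposable.
\end{thm}

In Section \ref{sec:reduced} we bound the Euler characteristic of this sheaf on a reduced curve by local contributions.
The conductor gives a sufficient bound on every component except the leaves.
For these we need Proposition \ref{prop:root}, which uses the fact that the sheaf is the cohomology of a self-dual perfect complex.

Lastly, Section \ref{sec:tails} treats the case where each tail is a single line. Here the decompositions coming from contractions turn out to be the only ones.

\begin{thm}[=\ref{thm:tails}]
Let $C$ be obtained from a minimal curve by attaching lines $L_1,\dots,L_n$ transversally at distinct smooth points, and let $\sh{K}_j\subset\dperf{C}$ be the kernel of pushforward along the contraction of $L_j$.
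Then every semiorthogonal decomposition of $\dperf{C}$ has a component of the form
\[
\bigoplus_{j\in J}\sh{K}_j\otimes\sh{L},\qquad J\subset\{1,\dots,n\},\quad\sh{L}\in\operatorname{Pic}(C).
\]
\end{thm}

We do not classify the decompositions when the tails are reducible, and for non-reduced curves we obtain only the sufficient condition above.

\subsubsection*{Notation and Conventions}
\begin{enumerate}
\item The base field $k$ is algebraically closed, of any characteristic.
\item A curve is a connected projective $k$-scheme of pure dimension one without embedded points.
\item Pushforwards, pullbacks, tensor products and duals $F^\vee$ of complexes are derived. The symbol $\sHom$ is underived.
\item We write $\sh{H}(F)=\bigoplus_i\sh{H}^i(F)$ for the sum of the cohomology sheaves of a complex, and $H(F)$ for the same sum over a ring. Thus $\chi(\sh{H}(F))=\sum_i\chi(\sh{H}^i(F))$, with no signs.
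\item The torsion of a coherent sheaf or finite module is its largest subobject of finite length.
\end{enumerate}

\section{Preliminaries}

\subsection{Derived categories}
In this subsection $C$ is any curve.

\subsubsection{Acyclic complexes}
Call $N\in\db{C}$ \textsf{acyclic} if $\mathbf{R}\Gamma(C,N)=0$.

\begin{lemma}\label{lemma:acyclic}
If $N$ is acyclic, then $H^0(C,\sh{H}(N))=H^1(C,\sh{H}(N))=0$.
In particular $\sh{H}(N)$ is torsion-free, and $\supp N$ has no isolated points.
\end{lemma}
\begin{proof}
The spectral sequence $H^p(C,\sh{H}^q(N))\Rightarrow H^{p+q}(C,N)$ has only the columns $p=0,1$, so it degenerates.
A non-zero subsheaf of finite length would have a non-zero section.
\end{proof}

Given a decomposition $\dperf{C}=\sod{\sh{A},\sh{B}}$, the lemma applies to $B^\vee\otimes A$ for all $A\in\sh{A}$ and $B\in\sh{B}$.
The support of this complex is $\supp A\cap\supp B$.

\subsubsection{Supports of components}
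The category $\dperf{C}$ has a classical generator \cite[Theorem 3.1.1]{bvdb}.
Its projections $A_0$ and $B_0$ classically generate $\sh{A}$ and $\sh{B}$, so the closed sets
\[
Z_{\sh{A}}:=\supp A_0,\qquad Z_{\sh{B}}:=\supp B_0
\]
contain the supports of all objects of $\sh{A}$ and $\sh{B}$ respectively.

\begin{lemma}\label{lemma:supports}
We have $Z_{\sh{A}}\cup Z_{\sh{B}}=C$, and $Z_{\sh{A}}\cap Z_{\sh{B}}$ has no isolated points.
If $F$ is a non-zero perfect complex supported at a single point of $Z_{\sh{A}}\cap Z_{\sh{B}}$, then $F$ lies in neither $\sh{A}$ nor $\sh{B}$.
\end{lemma}
\begin{proof}
The first claim follows by decomposing $\OO_C$, and the second by applying Lemma \ref{lemma:acyclic} to $B_0^\vee\otimes A_0$.
For the last, $B_0^\vee\otimes F$ and $F^\vee\otimes A_0$ are non-zero with finite support, so neither is acyclic.
\end{proof}

\subsubsection{From coherent to perfect complexes}
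We use the following representability theorem, for which see \cite[Corollary 7.51]{rouquier} and \cite{neeman}.
If $\Phi$ is a $k$-linear homological functor from $\db{C}$ to vector spaces, and $\bigoplus_i\Phi(F[i])$ is finite dimensional for every $F$, then $\Phi\cong\Hom(P,-)$ for a perfect complex $P$.
The next lemma is a known consequence; compare \cite{ks-hfd}.

\begin{lemma}\label{lemma:transfer}
A decomposition $\db{C}=\sod{\sh{S},\sh{T}}$ induces a decomposition $\dperf{C}=\sod{\sh{A},\sh{B}}$ with the following property.
If an open set $U\subset C$ is disjoint from $Z_{\sh{A}}$ (respectively $Z_{\sh{B}}$), then all objects of $\sh{T}$ (respectively $\sh{S}$) vanish on $U$.
In particular, if $\dperf{C}$ is indecomposable then so is $\db{C}$.
\end{lemma}
\begin{proof}
Put $\sh{A}=\dperf{C}\cap{}^\perp\sh{S}$ and $\sh{B}=\dperf{C}\cap{}^\perp\sh{T}$.
These are semiorthogonal because ${}^\perp\sh{S}=\sh{T}$.
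Let $\alpha$ be the projection to $\sh{S}$, and let $P$ be perfect.
Then $\Hom(P,\alpha(-))\cong\Hom(P',-)$ for a perfect complex $P'$, which lies in $\sh{B}$ as $\alpha$ kills $\sh{T}$.
The transformation $\operatorname{id}\to\alpha$ gives a map $P'\to P$ which induces an isomorphism on $\Hom(-,S)$ for all $S\in\sh{S}$.
Its cone therefore lies in $\sh{A}$, and we have a decomposition.

Suppose $U\cap Z_{\sh{A}}=\emptyset$, and let $D$ be an effective Cartier divisor with support a point $p\in U$.
Then $\OO_D\in{}^\perp\sh{A}=\sh{B}$, so $\Ext^\bullet(\OO_D,T)=0$ for all $T\in\sh{T}$.
By Nakayama's lemma $T$ vanishes at $p$.
The other case is the same, and the final claim is the case $U=C$.
\end{proof}

\subsection{Reduced curves}
In this subsection $C$ is reduced.

\subsubsection{Conductors}\label{sec:conductor}
Let $R$ be the completed local ring of $C$ at a closed point, and let $\widetilde{R}=\prod_b k[[t_b]]$ be its normalization, where $b$ runs over the branches.
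The conductor is
\[
\mathfrak{c}=\operatorname{Ann}(\widetilde{R}/R)=\prod_b t_b^{c_b}k[[t_b]].
\]
At a smooth point $c_b=0$, and at a singular point $c_b\geq1$ for all $b$.
By Rosenlicht's theory \cite[Chapter IV, \S\S9--11]{serre}, the dualizing module consists of the meromorphic differentials $\eta$ such that
\begin{equation}\label{eq:rosenlicht}
\sum_b\operatorname{Res}_b(a\eta)=0\qquad\text{for all }a\in R,
\end{equation}
and the largest pole order of such a differential on the branch $b$ is $c_b$.
Since $k$ is infinite, a single $\eta$ attains these orders on all branches.

For an irreducible component $L\subset C$, let $g_L$ be its geometric genus, and let $c_L$ be the sum of the $c_b$ over all branches of $C$ which lie on $L$.

\begin{lemma}\label{lemma:conductor}
Suppose $C\not\cong\pp$.
If $L$ is a leaf then $2-2g_L-c_L=1$, and otherwise $2-2g_L-c_L\leq0$.
\end{lemma}
\begin{proof}
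At a singular point, $c_b=1$ means that $t_bk[[t_b]]\subset R$.
This says precisely that the branch $b$ is smooth and meets the union of the other branches in a reduced point.
Hence $L$ is a leaf if and only if $g_L=0$ and $c_L=1$.
If $g_L=c_L=0$, then $C$ is smooth along $L$, and so $C=L\cong\pp$.
\end{proof}

\subsubsection{Contracting leaves}\label{sec:contract}
Let $L_1,\dots,L_m$ be the leaves with root $x$.
If $C_x$ is non-empty, then it contains $x$ by connectedness.
Attaching the leaves one at a time gives an exact sequence
\begin{equation}\label{eq:wedge}
0\to\OO_C\to\OO_{C_x}\oplus\bigoplus_{j=1}^m\OO_{L_j}\to\OO_x^{\oplus m}\to0,
\end{equation}
where the last map sends $(a,a_1,\dots,a_m)$ to $(a_j(x)-a(x))_j$.
Thus there is a retraction $g:C\to C_x$ contracting the $L_j$.
The ideal of $C_x$ is $\bigoplus_j\OO_{L_j}(-1)$, so $g_*\OO_C\cong\OO_{C_x}$.
If $C_x$ is empty, the same sum is the ideal of $x$, and $\mathbf{R}\Gamma(C,\OO_C)\cong k$.

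\begin{lemma}\label{lemma:decomposable}
If $C$ is not minimal, then $\db{C}$ and $\dperf{C}$ have non-trivial semiorthogonal decompositions.
\end{lemma}
\begin{proof}
If $C\cong\pp$, or $C_x$ is empty for some root $x$, let $g$ be the map to $\operatorname{Spec}k$.
Otherwise let $g:C\to C_x$ be the contraction at a removable root.
In either case $g_*\OO_C\cong\OO$, and $g$ is an isomorphism over a neighbourhood of the singular locus of its target.
So $g^*$ and $g_*$ both preserve bounded complexes and perfect complexes, and $g^*$ is fully faithful.
This gives a decomposition $\sod{\ker g_*,\operatorname{im}g^*}$ of each category.
It is non-trivial, since the skyscraper sheaf at a smooth point of a contracted line is perfect and is not a pullback.
\end{proof}

A \textsf{minimal model} of $C$ is a composition $f:C\to Y$ of contractions at removable roots, possibly empty, such that $Y$ is a minimal curve.
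One exists whenever $H^1(C,\OO_C)\neq0$, because each contraction preserves this group and lowers the number of components.
By construction $f_*\OO_C\cong\OO_Y$, and $f$ is an isomorphism over the complement of finitely many \textit{smooth} points of $Y$.

\section{Projecting a point}\label{sec:point}

\subsection{A sheaf with a pairing}

Let $C$ be a curve with a decomposition $\dperf{C}=\sod{\sh{A},\sh{B}}$, and suppose that $p\in Z_{\sh{A}}\cap Z_{\sh{B}}$.
Choose an effective Cartier divisor $D$ with support $p$, and form the triangle
\[
B\to\OO_D\to A,\qquad B\in\sh{B},\quad A\in\sh{A}.
\]
Set $\sh{E}:=A^\vee\otimes A$ and $N:=B^\vee\otimes A[-1]$.
Then $N$ is acyclic, and there is an exact triangle
\begin{equation}\label{eq:triangle}
N\to\sh{E}\to\OO_D^\vee\otimes A.
\end{equation}
The trace pairing $\sh{E}\otimes\sh{E}\to\OO_C$ identifies $\sh{E}$ with $\sh{E}^\vee$.

\begin{prop}\label{prop:sheaf}
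Let $f:C\to Y$ be a morphism of curves with $f_*\OO_C\cong\OO_Y$, which is an isomorphism over a dense open set containing $f(p)$.
Assume $Y$ is reduced or Gorenstein, and put $G:=\sh{H}(f_*\sh{E})/\tors$.
Then:
\begin{enumerate}
\item $\sh{H}(\sh{E})$ is torsion-free on $C\setminus\{p\}$;
\item the trace induces a pairing $G\times G\to\OO_Y$ which is perfect at the generic points of $Y$;
\item $\chi(G)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Away from $p$ we have $\sh{E}\cong N$, so (1) follows from Lemma \ref{lemma:acyclic}.

The map $f_*\sh{E}\otimes f_*\sh{E}\to f_*\OO_C\cong\OO_Y$ pairs $\sh{H}^i(f_*\sh{E})$ with $\sh{H}^{-i}(f_*\sh{E})$.
It vanishes on torsion because $\OO_Y$ is torsion-free.
At a generic point of $Y$ the map $f$ is an isomorphism and the local ring is self-injective, so taking cohomology commutes with taking duals.
This proves (2).

By Lemma \ref{lemma:supports}, both $A$ and $B$ are non-zero.
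The maps $\OO_D\to A$ and $B\to\OO_D$ correspond to the identities of $A$ and $B$ under adjunction, so they are non-zero too.
Hence $p\in\supp A\cap\supp B=\supp N$.
As this set has no isolated points, $A$ is non-zero at the generic point $\xi$ of some component through $p$.

The complex $f_*N$ is acyclic, so $G_0:=\sh{H}(f_*N)$ is torsion-free and has no cohomology.
By \eqref{eq:triangle}, the map $G_0\to G$ is an isomorphism away from $f(p)$.
It is therefore injective with cokernel of finite length.
Now $\operatorname{id}_A$ defines a global section of $\sh{H}^0(f_*\sh{E})$ which is non-zero at $f(\xi)$.
Thus $H^0(Y,G)\neq0$, which forces $G\neq G_0$ and $\chi(G)>\chi(G_0)=0$.
\end{proof}

\subsection{Gorenstein curves}

\begin{thm}\label{thm:gorenstein}
If $C$ is a Gorenstein curve and $\omega_C$ is nef, then $\db{C}$ and $\dperf{C}$ are indecomposable.
\end{thm}
\begin{proof}
By Lemma \ref{lemma:transfer} it is enough to consider a decomposition of $\dperf{C}$.
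If it is non-trivial, then $Z_{\sh{A}}$ and $Z_{\sh{B}}$ meet, since $C$ is connected.
Take the sheaf $G$ of Proposition \ref{prop:sheaf} with $f=\operatorname{id}$.
The pairing embeds $G$ in $G':=\sHom(G,\OO_C)$ with cokernel of finite length.
Tensoring with a nef line bundle does not decrease the Euler characteristic of a sheaf on a curve, by Riemann--Roch.
Hence
\[
\chi(G)\leq\chi(G')\leq\chi(G'\otimes\omega_C)=\chi(\sHom(G,\omega_C))=-\chi(G),
\]
where the last equality is Serre duality for the torsion-free sheaf $G$.
This contradicts $\chi(G)>0$.
\end{proof}

\section{Decompositions on reduced curves}\label{sec:reduced}

Without the Gorenstein hypothesis, we compare $G$ with a vector bundle on the normalization and estimate the difference one point at a time.

\subsection{The defect of a lattice}

Let $R\subset\widetilde{R}$ be as in Section \ref{sec:conductor}, with total ring of fractions $K=\prod_bk((t_b))$.
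Let $V$ be a finite $K$-module, of rank $r_b$ on the branch $b$, with a perfect $K$-bilinear form $(-,-)$.
A \textsf{lattice} is a finite $R$-submodule which spans $V$.
For two lattices we write
\[
[M:M']:=\dim_kM/M''-\dim_kM'/M'',
\]
where $M''$ is any lattice contained in both.
If $\Lambda$ is a lattice stable under $\widetilde{R}$, put $\Lambda^*:=\{v\in V\mid(\Lambda,v)\subset\widetilde{R}\}$.

\begin{defn}
The \textsf{defect} of a lattice $M$ is
\[
w(M):=[\Lambda:M]+[\Lambda^*:M],
\]
where $\Lambda$ is any lattice stable under $\widetilde{R}$.
\end{defn}

This is independent of $\Lambda$, because $[\Lambda_1^*:\Lambda_2^*]=[\Lambda_2:\Lambda_1]$.
Note also that
\begin{equation}\label{eq:change}
w(M')=w(M)+2[M:M'].
\end{equation}

\begin{lemma}\label{lemma:defect}
If $(M,M)\subset R$, then $w(M)\geq\sum_bc_br_b$.
\end{lemma}
\begin{proof}
Choose $\eta$ satisfying \eqref{eq:rosenlicht} with pole order exactly $c_b$ on each branch.
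Take right orthogonals with respect to the $k$-bilinear form
\[
(u,v)\mapsto\sum_b\operatorname{Res}_b\bigl((u,v)\eta\bigr).
\]
Then $\Lambda^\perp=\mathfrak{c}\Lambda^*$, and residue duality gives $[M^\perp:\Lambda^\perp]=[\Lambda:M]$.
The hypothesis and \eqref{eq:rosenlicht} imply that $M\subset M^\perp$.
Therefore
\[
0\leq[M^\perp:M]=[M^\perp:\Lambda^\perp]+[\mathfrak{c}\Lambda^*:\Lambda^*]+[\Lambda^*:M]=w(M)-\sum_bc_br_b.\qedhere
\]
\end{proof}

Now let $G$ be a torsion-free sheaf on a reduced curve $Y$, with a generically perfect pairing.
Write $r_L$ for its rank on a component $L$, and $w_x(G)$ for the defect of its completed stalk at $x$.

\begin{lemma}\label{lemma:global}
We have
\[
2\chi(G)=\sum_Lr_L(2-2g_L)-\sum_{x\in Y}w_x(G).
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the vector bundle on the normalization of $Y$ generated by $G$.
The pairing identifies its dual $\Lambda^*$ with a sheaf of rational sections of $G$, and
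\[
\sum_xw_x(G)=\chi(\Lambda)+\chi(\Lambda^*)-2\chi(G).
\]
By Riemann--Roch, $\chi(\Lambda)+\chi(\Lambda^*)=\sum_Lr_L(2-2g_L)$.
\end{proof}

\subsection{Perfect complexes at a root}\label{sec:root}

Lemmas \ref{lemma:conductor}, \ref{lemma:defect} and \ref{lemma:global} together bound $2\chi(G)$ by the sum of the ranks of $G$ on the leaves.
We now remove this error term.

Let $x$ be a root of a reduced curve $Y$ with $Y_x\neq\emptyset$.
Let $R$ and $R'$ be the completed local rings of $Y$ and $Y_x$ at $x$, and let $R_j=k[[t_j]]$, for $1\leq j\leq m$, be those of the leaves with root $x$.
We represent a perfect complex over any of these rings by a \textit{minimal} complex, that is, a bounded complex of finite free modules whose differential vanishes modulo the maximal ideal.

\begin{lemma}\label{lemma:inject}
Let $F$ be a perfect complex over $R$ with $H(F)$ torsion-free.
Put $H':=H(F\otimes R')$ and $H_j:=H(F\otimes R_j)$.
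Then there is an exact sequence
\begin{equation}\label{eq:ses}
0\to H(F)\to H'\oplus\bigoplus_{j=1}^mH_j\to(F\otimes k)^{\oplus m}\to0.
\end{equation}
The torsion of $H'$, and that of each $H_j$, maps injectively to $F\otimes k$.
\end{lemma}
\begin{proof}
Tensor \eqref{eq:wedge} with $F$ and take cohomology.
The connecting maps go from a module of finite length to $H(F)$, so they vanish.
A torsion element of $H'$ or $H_j$ with zero image in $F\otimes k$ gives a torsion element of the kernel in \eqref{eq:ses}, and is therefore zero.
\end{proof}

The following lemma is what separates the roots which are removable from those which are not.

\begin{lemma}\label{lemma:notorsion}
Suppose that $R'$ is singular, and let $F$ be a perfect complex over $R'$.
Assume that the torsion of $H(F)$ injects into $F\otimes k$, and that the torsion of $H(F^\vee)$ injects into $F^\vee\otimes k$.
Then $H(F)$ is torsion-free.
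\end{lemma}
\begin{proof}
Let $\mm\subset R'$ be the maximal ideal.
As $R'$ is singular, we can choose $\theta\in\widetilde{R}'\setminus R'$ representing an element of the socle of $\widetilde{R}'/R'$.
The elements of $\theta\mm$ lie in $R'$ and are not units, so $\theta\mm\subset\mm$.

Suppose that a cocycle $z\in F^i$ represents a non-zero torsion class.
Then $az=dy$ for some $y\in F^{i-1}$ and some non-zero-divisor $a$.
By assumption $z\notin\mm F^i$, so there is a linear form $\zeta:F^i\to R'$ with $\zeta(z)=1$.
Since $F$ is minimal, $\zeta\circ d$ takes values in $\mm$, and hence so does
\[
\psi:=\theta\cdot(\zeta\circ d):F^{i-1}\to\mm.
\]
This is a cocycle of $F^\vee$ with zero image in $F^\vee\otimes k$.
Its class is torsion, because $c\psi=(c\theta\zeta)\circ d$ for any $c\in\mm$.
The assumption on $F^\vee$ now gives $\psi=\zeta'\circ d$ for some $\zeta':F^i\to R'$.
Evaluating at $y$, we find $\theta a=\zeta'(z)a$.
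Thus $\theta=\zeta'(z)\in R'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:root}
Suppose that $x$ is not removable.
Let $F$ be a perfect complex over $R$ with a perfect pairing $F\otimes F\to R$, and suppose that $H(F)$ is torsion-free.
Let $r_b$ be the rank of $H(F)$ on the branch $b$, and write $r_j$ for its rank on the $j$-th leaf.
Then
\[
w(H(F))\geq\sum_bc_br_b+\sum_{j=1}^mr_j,
\]
where the first sum is over all branches of $R$.
\end{prop}
\begin{proof}
Keep the notation of Lemma \ref{lemma:inject}, and let $\beta$ be the total dimension of $F\otimes k$.
The complex $F\otimes R'$ is self-dual, so Lemmas \ref{lemma:inject} and \ref{lemma:notorsion} show that $H'$ is torsion-free.

The torsion of $H_j$ is killed by $t_j$, again by Lemma \ref{lemma:inject}.
Hence, up to shifts of the summands, $F\otimes R_j$ is the sum of $r_j$ copies of $R_j$ and $(\beta-r_j)/2$ copies of $R_j\xrightarrow{t_j}R_j$.
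In particular $\beta\geq r_j$, and the torsion of $H_j$ has length $(\beta-r_j)/2$.

Consider the lattice $M:=H'\oplus\bigoplus_jH_j/\tors$.
By \eqref{eq:ses},
\[
[M:H(F)]=m\beta-\sum_j\frac{\beta-r_j}{2}=\sum_j\frac{\beta+r_j}{2}\geq\sum_jr_j.
\]
The pairing takes values in $R'$ on $H'$, and in $R_j$ on $H_j/\tors$.
Since $R'$ is singular, its conductor $\mathfrak{c}'$ lies in its maximal ideal, so the conductor of $R$ is $\mathfrak{c}'\oplus\bigoplus_jt_jR_j$.
Applying Lemma \ref{lemma:defect} to each summand of $M$, over its own ring, gives $w(M)\geq\sum_{b\in R'}c_br_b$, where the sum is over the branches of $R'$.
By \eqref{eq:change} we conclude that
\[
w(H(F))\geq\sum_{b\in R'}c_br_b+2\sum_jr_j.
\]
This is the claim, as $c_b=1$ on each leaf.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:support}
Let $f:C\to Y$ be a minimal model of a reduced curve.
In any semiorthogonal decomposition of $\db{C}$ or $\dperf{C}$, one of the two components consists of objects supported on the tails.
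\end{thm}
\begin{proof}
By Lemma \ref{lemma:transfer} we need only treat a decomposition $\dperf{C}=\sod{\sh{A},\sh{B}}$.
Let $U\subset C$ be the complement of the tails.
The map $f$ identifies $U$ with the complement of finitely many smooth points in $Y$, so $U$ is connected.
As $Z_{\sh{A}}$ and $Z_{\sh{B}}$ are closed and cover $C$, it suffices to show that $Z_{\sh{A}}\cap Z_{\sh{B}}\cap U$ is empty.

If it is not, then by Lemma \ref{lemma:supports} it contains a smooth point $p$.
Let $\sh{E}$ and $G$ be as in Proposition \ref{prop:sheaf}.
Lemma \ref{lemma:defect} applies to $G$ at every point of $Y$.
A root $x$ of $Y$ is a singular point, so it lies in $U\setminus\{p\}$.
Near $x$, the sheaf $\sh{H}(\sh{E})$ is thus torsion-free and equal to $G$.
Since $Y$ is minimal, $x$ is not removable, and Proposition \ref{prop:root} applies to the completion of $\sh{E}$ at $x$.
Summing over all points, we obtain
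\[
\sum_xw_x(G)\geq\sum_Lc_Lr_L+\sum_{L\text{ a leaf}}r_L.
\]
Lemmas \ref{lemma:global} and \ref{lemma:conductor} now give
\[
2\chi(G)\leq\sum_Lr_L(2-2g_L-c_L)-\sum_{L\text{ a leaf}}r_L\leq0,
\]
which contradicts Proposition \ref{prop:sheaf}.
\end{proof}

\begin{thm}\label{thm:main}
For a reduced curve $C$, each of the categories $\db{C}$ and $\dperf{C}$ is indecomposable if and only if $C$ is minimal.
\end{thm}
\begin{proof}
If $C$ is minimal, apply Theorem \ref{thm:support} to $f=\operatorname{id}$, for which there are no tails.
The converse is Lemma \ref{lemma:decomposable}.
\end{proof}

\section{Curves with irreducible tails}\label{sec:tails}

When the tails are lines, the inequalities above can be replaced by equalities, and these determine the projection of a point.

\subsection{Complexes at a node}

\begin{lemma}\label{lemma:node}
Let $R=k[[s,t]]/(st)$, and let $A$ be a perfect complex over $R$ which becomes zero after inverting $s$.
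If $H(A^\vee\otimes A)$ is torsion-free, then $A$ is a direct sum of shifts of $R\xrightarrow{s}R$.
\end{lemma}
\begin{proof}
Assume $A\neq0$, and write it as a minimal complex $(V\otimes R,\,d'+d'')$, where $V$ is a graded vector space, $d'\in s\End(V)[[s]]$ and $d''\in t\End(V)[[t]]$.
Let $d_1,d_2\in\End(V)$ be the linear coefficients of $d'$ and $d''$.

By Lemma \ref{lemma:inject}, the torsion in $H(A^\vee\otimes A\otimes k[[s]])$ is killed by $s$.
So $(V[[s]],d')$ is a sum of shifts of $k[[s]]$ and of $k[[s]]\xrightarrow{s}k[[s]]$.
Only the second kind occurs, by hypothesis, and in particular $d_1\neq0$.
The same reasoning on the other branch shows that $d''=0$ as soon as $d_2=0$.
It therefore remains to prove that $d_2=0$.

We use graded commutators in $\End(V)$, and claim that
\begin{equation}\label{eq:images}
[d_1,\End(V)]\cap[d_2,\End(V)]=0.
\end{equation}
Indeed, suppose $\psi=[d_1,\phi_1]=[d_2,\phi_2]$.
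The cocycles $s^{-1}[d',\phi_1]$ and $t^{-1}[d'',\phi_2]$ on the two branches both reduce to $\psi$, so they glue to a cocycle of $A^\vee\otimes A$.
Its class vanishes at both generic points, and is therefore zero.
As the complex is minimal, $\psi=0$.

We apply \eqref{eq:images} three times.
Firstly, $[d_1,d_2]=[d_2,d_1]$ must vanish.
Next, let $h\in\End(V)$ act by $i$ in degree $i$.
Then
\[
d_1d_2=-[d_1,hd_2]=[d_2,hd_1],
\]
so $d_1d_2=d_2d_1=0$.
Finally, for any homogeneous $\phi$ we now have
\[
d_1\phi d_2=[d_1,\phi d_2]=\pm[d_2,d_1\phi],
\]
so $d_1\phi d_2=0$.
Since $d_1\neq0$ and $\phi$ is arbitrary, $d_2=0$.
\end{proof}

\subsection{Listing the decompositions}

Let $Y$ be a minimal curve with distinct smooth points $x_1,\dots,x_n$, and let
\[
C=(Y\times\{0\})\cup L_1\cup\dots\cup L_n\subset Y\times\pp,\qquad L_j=\{x_j\}\times\pp.
\]
Let $g_j:C\to C_j$ contract $L_j$, and let $\sh{K}_j\subset\dperf{C}$ be the kernel of $g_{j*}$.
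This is the perfect part of the absorbing category of \cite{ks}.
We recall its description, dropping the index $j$ and writing $g:C\to C'$.

Fix $p\in L\setminus\{x\}$, and let $P$ be the cone of $g^*\OO_x\to\OO_p$, which is the projection of $\OO_p$ to $\sh{K}$.
It has two cohomology sheaves, both $\OO_L(-1)$, in adjacent degrees.
Any perfect complex with this property is a shift of $P$, because $\Ext^2(\OO_L,\OO_L)\cong k$ and $\OO_L$ is not perfect.
Embedding $C$ in $C'\times\pp$ shows that $\dperf{C}$ is classically generated by $g^*\dperf{C'}$ and its twist by $\OO_C(p)$, hence by $g^*\dperf{C'}$ and $\OO_p$.
So $P$ classically generates $\sh{K}$.

The rank of a perfect complex, meaning the Euler characteristic of a fibre, is constant on $C$.
When it is zero, Riemann--Roch gives $\chi(F)=\deg\det F$.
In particular $\chi(P^\vee)=-\chi(P)=0$.
The two cohomology sheaves of $P^\vee$ are thus line bundles of equal degree on $L$, and $\sh{K}^\vee$ is a twist of $\sh{K}$ by a line bundle.

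\begin{thm}\label{thm:tails}
Every semiorthogonal decomposition of $\dperf{C}$ has a component of the form $\bigoplus_{j\in J}\sh{K}_j\otimes\sh{L}$, where $J\subset\{1,\dots,n\}$ and $\sh{L}\in\operatorname{Pic}(C)$.
\end{thm}
\begin{proof}
Let $\dperf{C}=\sod{\sh{A},\sh{B}}$.
By Theorem \ref{thm:support}, after dualizing if necessary, we may assume that $\sh{A}$ is supported on the disjoint lines $L_j$.
Then $\sh{A}$ is an orthogonal sum of pieces supported on the individual lines, and each piece is itself the left component of a decomposition.
A twist of $\sh{K}_j$ depends only on the degree of the line bundle on $L_j$, and these degrees can be chosen independently.
So we may assume that $\sh{A}\neq0$ is supported on one line $L$, and must show that it is a twist of $\sh{K}$.

All objects of $\sh{A}$ have rank zero, so the projection $B_1$ of $\OO_C$ to $\sh{B}$ has rank one.
For $F\in\sh{A}$ the complex $B_1^\vee\otimes F$ is acyclic, has rank zero, and has the same determinant as $F$.
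Hence
\begin{equation}\label{eq:chizero}
\chi(F)=0\qquad\text{for all }F\in\sh{A}.
\end{equation}
Moreover, Lemma \ref{lemma:acyclic} shows that $F$ has locally free cohomology on the smooth locus of $C$, and that $\supp F=L$ if $F\neq0$.
In particular $p\in Z_{\sh{A}}\cap Z_{\sh{B}}$.

Let $A$ be the projection of $\OO_p$ to $\sh{A}$, and let $\sh{E}=A^\vee\otimes A$.
The sheaf $G=\sh{H}(\sh{E})$ is torsion-free at $x$ by Proposition \ref{prop:sheaf}, and elsewhere by the previous paragraph.
By Lemma \ref{lemma:node}, $\sh{H}(A)$ is a vector bundle on $L$, say of rank $\rho>0$, and $G$ has rank $\rho^2$.
We compute $\chi(G)$ in two ways.

The connecting maps in \eqref{eq:triangle} vanish since $\sh{H}(N)$ is torsion-free.
So $\chi(G)$ is the length of $\sh{H}(\OO_p^\vee\otimes A)$, which is $\rho$.
On the other hand, $C$ is Gorenstein along $L$ and $G$ is torsion-free, so the self-duality of $\sh{E}$ gives $G\cong\sHom(G,\OO_C)$.
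As $\omega_C$ has degree $-1$ on $L$, Serre duality reads
\[
\chi(G)-\rho^2=\chi(G\otimes\omega_C)=-\chi(G).
\]
Thus $2\rho=\rho^2$, and $\rho=2$.

Lemma \ref{lemma:node} now shows that the cohomology of $A$ consists of two line bundles on $L$ in adjacent degrees.
They are isomorphic by \eqref{eq:chizero}.
After twisting the decomposition by a line bundle, $A$ is therefore a shift of $P$, and $\sh{K}\subset\sh{A}$.

For the reverse inclusion, let $F\in\sh{A}$.
The cone of $g^*g_*F\to F$ lies in $\sh{K}$, so $g^*g_*F\in\sh{A}$.
The complex $g_*F$ is supported at the smooth point $x\in C'$.
If it were non-zero, the thick subcategory it generates would contain $\OO_x$, and we would have $g^*\OO_x\in\sh{A}$.
But $\chi(g^*\OO_x)=1$, contradicting \eqref{eq:chizero}.
Hence $F\in\sh{K}$.
\end{proof}

\end{document}
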